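# Exact band and minimal mass of a particle in a background of strongly dispersive bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-dimensional Edwards fermion-boson model with dispersive bosons, in the one-particle sector, in a limit where the particle can bind infinitely many bosons. The center $\omega_0$ of the boson band tends to infinity while the geometric mean $\Omega$ of its edges stays fixed. We determine the lowest band at all momenta for both signs of the boson hopping $t_b$, and find a sharp dressing transition for $t_b>0$. For $t_b<0$, or vanishing free hopping $t_f$, we prove that the effective mass tends to $(2t_f+8/\Omega)^{-1}+4/\Omega^3$, with the boson-assisted hopping as the unit of energy. In these cases the mass also diverges at every fixed $\omega_0$ when the boson gap closes. The mass reduction observed numerically in a stiff background therefore reverses, and we locate the optimal dispersion for large $\omega_0$. At $t_f=0$ it lowers the mass enhancement from order $\omega_0^5$ to $96^{1/4}/3\approx1.04$.

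## I. Introduction

A carrier in an ordered medium leaves a trail of defects, and it moves coherently only as fast as these can be repaired. If the defects are mobile, they can overtake the carrier and be absorbed ahead of it, which helps transport. They can also spread into a large cloud that has to be dragged along, which hinders it. The question is which effect prevails.

The Edwards model [1] is a minimal setting for this problem. It represents the defects by bosons that are emitted or absorbed when the particle hops. For dispersionless bosons it has been treated by variational exact diagonalization [2], within a three-boson truncation [3], and in the momentum average approximation [4]. Without free hopping, the particle advances through a six-step process, and its mass grows as the fifth power of the boson energy [2,3].

Following work on the Holstein polaron [5,6], Chakraborty and Fehske [7] gave the bosons a dispersion. Their calculations at $\omega_0=0.5$, 1 and 2 showed that dispersion generally makes the particle heavier in a fluctuating background and lighter in a stiff one. Lange and Fehske [8] then studied the half-filled band numerically. These results leave open how far the mass can be reduced and whether the reduction persists up to the stability limit of the model. To our knowledge, no nonperturbative expression for the band or the mass is available.

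Rigorous mass asymptotics do exist for continuum polarons. The Landau–Pekar formula for the Fröhlich model was proved by Brooks and Seiringer [9] and Brooks [10], using an inequality of Polzer [11]. For regular interactions, Myśliwy and Seiringer [12] obtained semiclassical bounds on the band, and Polzer [13] recently bounded the mass from both sides, with different constants. These theorems concern a parabolic band and a coupling to the particle density, so they do not cover boson-assisted hopping on a lattice.

Here we derive the band and the mass of the dispersive Edwards model, with exact constants, for a wide boson band. Section II sets up the model and a variational formula for the mass. Section III contains the static and spectral results with their proofs, and Sec. IV summarizes them and lists what remains open.

## II. Model and Method

The Hamiltonian of Ref. [7], for one particle on an infinite chain, is

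$$
H=-t_f\sum_{\langle i,j\rangle}f_j^\dagger f_i-t_{fb}\sum_{\langle i,j\rangle}f_j^\dagger f_i\,(b_i^\dagger+b_j)+t_b\sum_{\langle i,j\rangle}b_j^\dagger b_i+\omega_0\sum_i b_i^\dagger b_i , \tag{1}
$$

where $\langle i,j\rangle$ runs over ordered pairs of neighbors. We set $t_{fb}=1$ and $t=|t_b|$, and assume $t_f\ge0$ and $0<t<\omega_0/2$. Let $E(k)$ be the bottom of the spectrum at total momentum $k$. The effective mass is $m^*=1/E''(0)$, the Drude weight is $1/(2m^*)$, and the reference mass is $m_0=1/2$. We abbreviate

$$
\Delta=\omega_0-2t,\quad \Omega=\sqrt{\omega_0^2-4t^2},\quad \ell=\frac{\omega_0}{\Omega},\quad E_p=\frac4\Omega,\quad N_0=\frac{4\omega_0}{\Omega^3}, \tag{2}
$$

$$
m_f=\frac1{2t_f+8/\Omega},\qquad m_c=\frac4{\Omega^3},\qquad M=m_f+m_c . \tag{3}
$$

Here $\Delta$ is the boson gap. The quantities $\ell$, $E_p$, $N_0$ and $m_c$ will turn out to be the size, binding energy, boson number and mass of the cloud. By the *wide-band limit* we mean $t\to\infty$ at fixed $\Omega$ and $t_f$. In this limit $\omega_0\to\infty$ and $\Delta\to0$.

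*Co-moving frame.* We label the bosons by their position $y$ relative to the particle [14] and put $a_q=(2\pi)^{-1/2}\sum_y e^{-iqy}b_y$. With $\omega_q=\omega_0-2t\cos q$, define the commuting operators

$$
(N,\,P,\,Q,\,H_b)=\int_{-\pi}^{\pi}(1,\,q,\,\sin q,\,\omega_q)\,a_q^\dagger a_q\,dq .
$$

A hop of the particle shifts all bosons by $e^{\pm iP}$. With $C_k=2\cos(k-P)$ and $\sigma=(-1)^N$, the Hamiltonian at momentum $k$ is

$$
H(k)=H_b-t_f\,\sigma^\nu C_k-C_kb_0^\dagger-b_0C_k , \tag{4}
$$

where $\nu=0$ for $t_b<0$ and $\nu=1$ for $t_b>0$.

For $t_b<0$ this is a transcription of Eq. (1). For $t_b>0$ we first substitute $b_y\to(-1)^yb_y$, which reverses $t_b$ and turns $C_k$ into $\sigma C_k$. Conjugation with $(-1)^{N(N+1)/2}$ then removes $\sigma$ from the last two terms. At $t_f=0$ the sign of $t_b$ is thus irrelevant, as noted in Refs. [7,8].

For a positive definite one-boson matrix $A$, the Schwarz inequality gives

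$$
b_y^\dagger b_y\le (A^{-1})_{yy}\sum_{x,x'}A_{xx'}b_x^\dagger b_{x'} . \tag{5}
$$

Let $\omega$ be the matrix with eigenvalues $\omega_q$. Its inverse is $G_{x-y}=z^{|x-y|}/\Omega$, with $z=[(\ell-1)/(\ell+1)]^{1/2}$, and

$$
4G_0=E_p,\qquad 4\sum_yG_y^2=N_0,\qquad 4\sum_y y^2G_y^2=\tfrac12(\ell^2-1)N_0 . \tag{6}
$$

Since $b_0e^{\pm iP}=e^{\pm iP}b_{\pm1}$, every normalized state $\phi$ satisfies

$$
|\langle C_kb_0^\dagger+b_0C_k\rangle|\le2\|b_1\phi\|+2\|b_{-1}\phi\|\le2\sqrt{E_p\langle H_b\rangle}. \tag{7}
$$

Consequently

$$
\Delta\, N\le H_b\le2H(k)+4t_f+4E_p . \tag{8}
$$

The coupling terms are of order $N^{1/2}$, so $H(k)$ is self-adjoint on the domain of $N$ and analytic in $k$.

*Ground state.* For the rest of this section we assume $t_b<0$ or $t_f=0$, and call this the *sign-free case*. In the occupation-number basis,

$$
H(k)=\omega_0N-\sum_e\tau_e\,e^{-ikd_e}|e^+\rangle\langle e^-| ,\qquad \tau_e>0 .
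$$

The sum runs over elementary moves $e$ from a configuration $e^-$ to a configuration $e^+$. *Boson moves* have $d_e=0$. *Particle moves*, with or without emission or absorption, have $d_e=\pm1$. Each move has a reverse with the same $\tau_e$ and opposite $d_e$. Replacing a wave function by its modulus shows that $E(k)\ge E(0)$.

For $\mu<E(0)+\Delta$, commuting $a_q$ through $H(0)$ gives, for any $\phi$ of bounded energy,

$$
a_q\phi=[H(-q)+\omega_q-\mu]^{-1}\big\{(2\pi)^{-1/2}C_{-q}\,\phi+a_q[H(0)-\mu]\phi\big\}. \tag{9}
$$

A compactness argument in the manner of Ref. [15] shows that such a $\mu$ is not in the essential spectrum. Otherwise there would be orthonormal states $\phi_n$ with energies within $1/n$ of $\mu$. By Eq. (8), $\langle N\rangle$ is bounded in these states, and the second term of Eq. (9) tends to zero in $L^2(dq)$. The first term is periodic in $q$, with a derivative bounded uniformly in $n$. Hence $\sum_{|y|>L}\|b_y\phi_n\|^2\le \mathrm{const}/L^2+o(1)$. For large $n$, at least half of the weight of $\phi_n$ then lies on a fixed finite set of configurations, which contradicts orthonormality.

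Thus $E(0)$ is an isolated eigenvalue. Every configuration is connected to the vacuum, because each boson can move next to the particle and be absorbed. By the Perron–Frobenius argument, the normalized ground state $\psi$ is unique and strictly positive. The even function $E(k)$ is therefore analytic near $k=0$.

With $\mu=E(0)$, Eq. (9) gives $\|a_q\psi\|^2\le4/(2\pi\omega_q^2)$. In the ground state, therefore,

$$
\langle H_b\rangle\le E_p,\qquad\langle N\rangle\le N_0 . \tag{10}
$$

*Variational formula for the mass.* Give each move the weight $w_e=\tau_e\psi(e^+)\psi(e^-)$. By Eqs. (7) and (10),

$$
\sum_{\rm particle}w_e\le2t_f+2E_p=\frac1{m_f},\qquad\sum_{\rm boson}w_e\le\omega_0N_0=\frac{N_0^2}{m_c}. \tag{11}
$$

For a bounded function $g$ of the configuration, the eigenvalue equation for $\psi$ yields

$$
\langle g\psi|H(k)-E(0)|g\psi\rangle=\frac12\sum_ew_e\,\big|g(e^+)-e^{-ikd_e}g(e^-)\big|^2 . \tag{12}
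$$

By second-order perturbation theory, $E''(0)/2$ is the infimum over $\eta$ of the $k^2$ coefficient of $\langle\psi+ik\eta|H(k)-E(0)|\psi+ik\eta\rangle$. We may take $\eta$ real, since $H(0)$ is real and $H'(0)$ is imaginary. We may also take it finitely supported, since such vectors form a core. Writing $\eta=F\psi$ and inserting $g=1+ikF$ in Eq. (12), we obtain

$$
\frac1{m^*}=\inf_F\mathcal D(F),\qquad\mathcal D(F)=\sum_ew_e\,[d_e+F(e^+)-F(e^-)]^2 . \tag{13}
$$

This is the familiar formula for the diffusion constant of a reversible Markov process [16].

For any bounded real $F$, the choice $g=e^{ikF}$ in Eq. (12) gives $E(k)-E(0)\le k^2\mathcal D(F)/2$. All such $F$ are therefore admissible in Eq. (13). Taking the infimum, or setting $F=0$, we find

$$
E(k)-E(0)\le\frac{k^2}{2m^*},\qquad m^*\ge m_f . \tag{14}
$$

Both inequalities hold throughout the sign-free case. The first is a lattice counterpart of Polzer's inequality [11].

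## III. Results and Discussion

### A. Static properties

We first determine the lowest band. This result does not require the sign-free assumption.

**Theorem 1.** *In the wide-band limit, $E(k)$ converges uniformly in $k$ to*

$$
\mathcal E_-(k)=\min_{\beta,p\in\mathbb R}\Big[\Omega\sqrt{\beta^4+p^2}-2(t_f+2\beta)\cos(k-p)\Big]\qquad(t_b<0), \tag{15}
$$

$$
\mathcal E_+(k)=\min_{\beta,p\in\mathbb R}\Big[\Omega\sqrt{\beta^4+p^2}-2\sqrt{t_f^2+4\beta^2}\;|\cos(k-p)|\Big]\qquad(t_b>0). \tag{16}
$$

Here $\beta$ is the boson amplitude at the particle and $p$ is the momentum of the cloud. The cloud has the dispersion of a relativistic object with limiting velocity $\Omega$ and mass $\beta^2/\Omega$.

*Proof.* Constants $c$ depend only on $\Omega$ and $t_f$.

(i) *Two estimates.* For $|v|<\Omega$ we have $\omega_q-v\sin q>0$ and

$$
\int_{-\pi}^\pi\frac{dq}{2\pi}\,\frac1{\omega_q-v\sin q}=\frac1{\Omega_v},\qquad\Omega_v=\sqrt{\Omega^2-v^2}. \tag{17}
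$$

Equation (5) then gives $H_b\ge vQ+\Omega_vb_0^\dagger b_0$. Maximizing over $v$ in a normalized state $\phi$, we get

$$
\langle H_b\rangle\ge\Omega\sqrt{\|b_0\phi\|^4+\langle Q\rangle^2}. \tag{18}
$$

Next, $|q-\sin q|\le2(1-\cos q)\le\omega_q/t$ on $[-\pi,\pi]$, so $|P-Q|\le H_b/t$. Using $\min(2,x)\le\sqrt{2x}$, we find for every real $p$ that

$$
|C_k-2\cos(k-p)|\le2|Q-p|+3\sqrt{H_b/t}.
$$

Together with $\|b_0^\dagger\phi\|^2\le1+\langle H_b\rangle/\Omega$, this yields

$$
\begin{aligned}
\langle H(k)\rangle&=\langle H_b\rangle-2\cos(k-p)\big[t_f\langle\sigma^\nu\rangle+2\,\mathrm{Re}\langle b_0\rangle\big]+R,\\
|R|&\le c\,\big(\|(Q-p)\phi\|+t^{-1/2}\big)\big(1+\langle H_b\rangle\big).
\end{aligned} \tag{19}
$$

(ii) *Lower bound.* We use IMS localization [17] in the variables $(H_b,Q)$. Fix $\delta>0$. Choose smooth functions $\chi_j\ge0$ on the plane, each supported in a square of side $\delta$, with $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le c/\delta^2$.

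The operators $\chi_j(H_b,Q)$ commute with $H_b$, $C_k$ and $\sigma$. Moreover, $a_q\chi_j(H_b,Q)=\chi_j(H_b+\omega_q,Q+\sin q)\,a_q$. Hence

$$
b_0C_k-\sum_j\chi_jb_0C_k\chi_j=\int\frac{dq}{\sqrt{2\pi}}\,L_q\,a_qC_k,
$$

$$
L_q=\frac12\sum_j\big[\chi_j(H_b+\omega_q,Q+\sin q)-\chi_j(H_b,Q)\big]^2 .
$$

Since $|\sin q|\le\omega_q/\Omega$, we have $\|L_q\|\le\min(1,c\,\omega_q^2/\delta^2)$. As $\omega_q\ge4tq^2/\pi^2$, it follows that

$$
\int\frac{\|L_q\|^2}{\omega_q}\,dq\le c_\delta\int\frac{dq}{1+\omega_q}=O(t^{-1/2}).
$$

By the Schwarz inequality, replacing $H(k)$ by $\sum_j\chi_jH(k)\chi_j$ changes its expectation value by at most $c_\delta t^{-1/4}\langle H_b\rangle^{1/2}$.

Now let $\phi$ be a normalized state supported in one square, and let $p$ be the $Q$ coordinate of its center. Then $\|(Q-p)\phi\|\le\delta$.

For $\nu=0$ put $\beta=\mathrm{Re}\langle b_0\rangle$. The bracket in Eq. (19) equals $t_f+2\beta$, and Eq. (18) gives $\langle H_b\rangle\ge\Omega\sqrt{\beta^4+p^2}-c\delta$.

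For $\nu=1$ split $\phi=\phi_++\phi_-$ according to $\sigma=\pm1$. Let $\beta$ be the largest ratio $\|b_0\phi_\pm\|/\|\phi_\pm\|$ among the nonzero components. Both components are supported in the same square, so Eq. (18), applied to the maximizing one, gives the same bound on $\langle H_b\rangle$. Furthermore,

$$
\langle\sigma\rangle=\|\phi_+\|^2-\|\phi_-\|^2,\qquad|\langle b_0\rangle|\le2\beta\|\phi_+\|\,\|\phi_-\| .
$$

The bracket in Eq. (19) is therefore at most $(t_f^2+4\beta^2)^{1/2}$ in modulus.

Summing over the squares, we obtain for every normalized state

$$
\langle H(k)\rangle\ge\mathcal E_\pm(k)-(c\delta+c_\delta t^{-1/4})(1+\langle H_b\rangle).
$$

The vacuum gives $E(k)\le2t_f$, so Eq. (8) bounds $\langle H_b\rangle$ for states near the bottom of the spectrum. Letting $t\to\infty$ and then $\delta\to0$ proves the lower bound.

(iii) *Upper bound.* Given $\beta\ne0$ and $p$, choose $v$ such that $p=\beta^2v/\Omega_v$. Let $\phi_\beta$ be the coherent state with

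$$
a_q\phi_\beta=\frac{\beta\,\Omega_v}{\sqrt{2\pi}\,(\omega_q-v\sin q)}\,\phi_\beta .
$$

Equation (17) and its derivatives with respect to $v$ and $\omega_0$ give

$$
\langle b_0\rangle=\beta,\quad\langle Q\rangle=p,\quad\langle H_b\rangle=\Omega\sqrt{\beta^4+p^2},\quad\langle N\rangle=\beta^2\omega_0/\Omega_v .
$$

The variance of $Q$ is at most $\langle H_b\rangle/t$, because $\sin^2q\le\omega_q/t$. Thus $R\to0$ in Eq. (19), which settles $\nu=0$.

For $\nu=1$ take $\cos\vartheta\,\phi_\beta+\sin\vartheta\,\phi_{-\beta}$. We have $\sigma\phi_\beta=\phi_{-\beta}$, and the overlap $e^{-2\langle N\rangle}$ of the two states tends to zero. The bracket in Eq. (19) tends to $t_f\sin2\vartheta+2\beta\cos2\vartheta$, which attains both values $\pm(t_f^2+4\beta^2)^{1/2}$.

By continuity and compactness, finitely many triples $(\beta,p,\vartheta)$ reproduce $\mathcal E_\pm(k)$ to any prescribed accuracy for all $k$. The convergence is therefore uniform. ∎

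We now evaluate the band near its minimum. At $k=0$, both minima require $p=0$. Suppose the minimizing $\beta$ is nonzero. It is then nondegenerate, and to second order the kinetic energy is

$$
\frac{\Omega p^2}{2\beta^2}+t_{\rm eff}(k-p)^2,
$$

with $t_{\rm eff}=t_f+2\beta$ in Eq. (15) and $t_{\rm eff}=(t_f^2+4\beta^2)^{1/2}$ in Eq. (16). Minimizing over $p$ shows that the masses $\beta^2/\Omega$ and $1/(2t_{\rm eff})$ add. For $t_b<0$ the minimum is at $\beta=2/\Omega$, and

$$
\mathcal E_-(k)=-2t_f-\frac4\Omega+\frac{k^2}{2M}+O(k^4). \tag{20}
$$

For $t_b>0$ we find $\beta^2=\max(0,\,4/\Omega^2-t_f^2/4)$, which vanishes above the critical value $\Omega_c=4/t_f$. For small $k$,

$$
\mathcal E_+(k)=\begin{cases}-2t_f\cos k,&\Omega>\Omega_c,\\[4pt]
-\dfrac4\Omega-\dfrac{\Omega t_f^2}4+\dfrac{k^2}2\Big[\dfrac\Omega8+\dfrac4{\Omega^3}-\dfrac{t_f^2}{4\Omega}\Big]^{-1}+O(k^4),&\Omega<\Omega_c .\end{cases} \tag{21}
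$$

The first line holds because a small cloud gains at most $\Omega_c\beta^2+2t_f|p\sin k|$ in hopping energy, which is less than its cost $\Omega\sqrt{\beta^4+p^2}$.

The two signs of $t_b$ thus differ qualitatively once $t_f>0$. For $t_b<0$ a cloud always forms. For $t_b>0$ it forms only below $\Omega_c$, where $\partial_\Omega^2\mathcal E_+(0)$ jumps. The energy functional at $k=0$ is that of the Rabi model in its classical-oscillator limit [18,19], with the boson parity acting as the spin. In addition, $\mathcal E_+$ has period $\pi$ for every $t_f$. This is the extreme form of the downward bending of the band seen in Ref. [7].

The mean boson number serves as an order parameter. Take normalized states at $k=0$ whose energy exceeds $E(0)$ by $o(1)$, and use them as trial states at $\omega_0'=(4t^2+\Omega'^2)^{1/2}$. Their energy changes by $(\Omega'^2-\Omega^2)\langle N\rangle/(\omega_0+\omega_0')$. Applying Theorem 1 at $\Omega'$ and letting $\Omega'\to\Omega$ from both sides gives

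$$
\frac{\langle N\rangle}{\omega_0}\to\frac{\partial_\Omega\mathcal E_\pm(0)}{\Omega}=\frac{\beta^2}\Omega . \tag{22}
$$

A single boson has band mass $1/(2t)\simeq1/\omega_0$. The cloud therefore consists of a diverging number of ever lighter bosons, and its mass is the sum of theirs.

We turn to the effective mass. Convergence of $E(k)$ does not imply convergence of $E''(0)$, especially when the gap closes, so a separate argument is needed.

**Theorem 2.** *Let $t_b<0$ or $t_f=0$. In the wide-band limit,*

$$
m^*\to M=\frac1{2t_f+8/\Omega}+\frac4{\Omega^3}. \tag{23}
$$

*Moreover, fix $t_f$ and $K>0$. Along any sequence of parameters with $\Omega\le K$, $\omega_0\ge1/K$ and $\ell\to\infty$,*

$$
\liminf\, m^*/M\ge1 . \tag{24}
$$

*In particular, at any fixed $\omega_0$,*

$$
m^*\ge\frac{4-o(1)}{(\omega_0^2-4t_b^2)^{3/2}}\to\infty\qquad\text{as }|t_b|\to\omega_0/2 . \tag{25}
$$

*Proof.* By Eq. (14) and Theorem 1, $\liminf1/m^*\ge2[\mathcal E_-(k)-\mathcal E_-(0)]/k^2$ in the wide-band limit. Letting $k\to0$ gives $\limsup m^*\le M$. This is the route taken for the Fröhlich polaron in Ref. [9].

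It remains to prove Eq. (24). We adopt Brooks's idea [10] of boosting the exact ground state with a collective coordinate of the bosons. In place of his regularized median we use the phase of one Fourier component of the boson density. Fix $0<\epsilon\le1/6$, put $\kappa=\epsilon/\ell$, and define

$$
\zeta=\frac1{N_0}\sum_ye^{i\kappa y}\,b_y^\dagger b_y,\qquad r=\frac4{N_0}\sum_yG_y^2\cos\kappa y .
$$

By Eq. (6), $1-\epsilon^2/4\le r\le1$. Steps (i)–(iii) show that $\zeta$ is concentrated near $r$, and step (iv) inserts its phase into Eq. (13). Constants $c$ now depend only on $K$, $t_f$ and $\epsilon$. The hypotheses imply

$$
\Delta\, N_0\ge\frac{E_p}2,\quad\frac{\omega_0}\Delta\le2\ell^2,\quad\frac1{N_0}\le\frac c\ell,\quad t_f\le cE_p,\quad E_p\le c\ell,\quad M\le c\ell^3 . \tag{26}
$$

(i) *Ground-state energy.* In Eq. (1) with $t_b=-t$, spread the particle uniformly over the sites $1,\dots,L$, and put the bosons in the coherent state with $b_j=2G_j$. The energy is at most $E_p-2(1-1/L)(t_f+E_pz^L)$. Since $E(0)=\min_kE(k)$, the choice $L=\lceil\sqrt\ell\,\rceil$ gives

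$$
E(0)\le-2t_f-E_p+o(E_p). \tag{27}
$$

(ii) *Energy cost of a deviation of $\zeta$.* Let $u$ be the diagonal matrix with $u_y=\cos(\kappa y-\vartheta)$, and let $0<\lambda<\Delta$. Iterating the resolvent identity and using Eq. (6), we find for $y=\pm1$

$$
4\big[(\omega+\lambda u)^{-1}\big]_{yy}\le B\equiv E_p-\lambda N_0(r\cos\vartheta-\kappa)+\frac{\lambda^2N_0}{\Delta-\lambda}.
$$

Combine Eq. (5) for $A=\omega+\lambda u$ with the first inequality of Eq. (7) and with $x-2\sqrt{Bx}\ge-B$. The result is $H(0)+\lambda N_0\,\mathrm{Re}(e^{-i\vartheta}\zeta)\ge-2t_f-B$. By Eq. (27),

$$
H(0)-E(0)\ge\lambda N_0\Big\{\mathrm{Re}\big[e^{-i\vartheta}(r-\zeta)\big]-\kappa-\frac\lambda{\Delta-\lambda}\Big\}-o(E_p).
$$

Take $\lambda=\epsilon^2\Delta/4$, and write $I(g)=\langle g\psi|H(0)-E(0)|g\psi\rangle$. If $g(\zeta)$ is supported in the half-plane $\mathrm{Re}[e^{-i\vartheta}(r-\zeta)]\ge\epsilon^2$, then for large $\ell$

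$$
I(g)\ge\frac{\epsilon^4}{20}\,E_p\,\|g\psi\|^2 . \tag{28}
$$

(iii) *Concentration.* A boson move changes $\zeta$ by at most $\kappa/N_0$. A free hop maps $\zeta$ to $e^{-i\kappa d_e}\zeta$, and a hop with emission maps it to $e^{-i\kappa d_e}(\zeta+1/N_0)$. Absorption is the reverse of emission.

Call a bounded function $g(\zeta)$ *regular* if $|\nabla g|\le c/(1+|\zeta|)$. A regular function changes by at most $c/\ell$ in a particle move and by at most $c/\ell^2$ in a boson move.

Let $g_0=1$. For $j=1,2,3$, choose regular functions $0\le g_j\le1$ that vanish for $|\zeta-r|\le2j\epsilon^2$ and equal 1 for $|\zeta-r|\ge(2j+1)\epsilon^2$. Define

$$
U_j=\langle g_j\psi|H_b+E_p|g_j\psi\rangle,\qquad W_j=\Big(\sum_{\rm particle}+\;\ell^{-2}\sum_{\rm boson}\Big)w_e\,g_j(e^+)g_j(e^-).
$$

The two sums are the expectation values of the particle and boson hopping terms in the state $g_j\psi$, with the sign reversed. We bound the first by Eq. (7) and the second by $\omega_0N\le2\ell^2H_b$. This gives

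$$
W_j\le c\,U_j . \tag{29}
$$

Let $g$ be regular and supported in $|\zeta-r|\ge2j\epsilon^2$. For large $\ell$, every move that changes $g$ has $g_{j-1}=1$ at both ends. Equation (12) at $k=0$ then gives $I(g)\le c\ell^{-2}W_{j-1}$.

Choose four smooth functions $s_m$ of $\arg(r-\zeta)$ with $\sum_ms_m^2=1$, where $s_m$ is supported within $\pi/3$ of the direction $m\pi/2$. Each product $g_js_m$ is regular and satisfies the hypothesis of Eq. (28). Using Eq. (8) and $E(0)\le0$, we conclude that

$$
U_j\le2I(g_j)+cE_p\|g_j\psi\|^2\le2I(g_j)+c\sum_mI(g_js_m)\le c\ell^{-2}U_{j-1}.
$$

By Eq. (10), $U_0\le2E_p\le c\ell$. Three iterations yield

$$
W_3\le c\,\ell^{-5}. \tag{30}
$$

(iv) *Trial function.* Let $\Theta(\zeta)$ be smooth, compactly supported, and equal to $\arg\zeta$ for $|\zeta-1|\le1/2$. In Eq. (13) take

$$
F=\frac\theta\kappa\,\Theta(\zeta),\qquad\theta=\frac{m_c}M,
$$

and write $X_e=d_e+F(e^+)-F(e^-)$.

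First consider moves with both ends in the disk $|\zeta-r|\le8\epsilon^2$. There $|\zeta-1|\le9\epsilon^2\le1/4$ and $|\mathrm{Im}\,\zeta|\le8\epsilon^2$. The rotation in a particle move changes $\arg\zeta$ by exactly $-\kappa d_e$, and adding $1/N_0$ changes it by at most $15\epsilon^2/N_0$. Since $\kappa N_0=4\epsilon/\Omega^2$, particle moves have $|X_e|\le1-\theta+4\theta\epsilon\Omega^2$. Boson moves have $|X_e|\le\theta/[(1-9\epsilon^2)N_0]$.

For large $\ell$, all other moves have $g_3=1$ at both ends. Because $\Theta$ is regular, $|X_e|\le c$ for particle moves and $|X_e|\le c/\ell$ for boson moves. These moves contribute at most $cW_3$ to $\mathcal D(F)$. With Eqs. (11) and (30),

$$
\frac1{m^*}\le\frac{(1-\theta+4\theta\epsilon\Omega^2)^2}{m_f}+\frac{\theta^2}{(1-9\epsilon^2)^2\,m_c}+c\,\ell^{-5}. \tag{31}
$$

Multiply by $M$, and use $(x+y)^2\le(1+\epsilon)x^2+2y^2/\epsilon$ together with $\Omega^4m_c/m_f=8(t_f\Omega+4)$. This gives

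$$
\frac M{m^*}\le(1+\epsilon)\frac{m_f}M+\Big[\frac1{(1-9\epsilon^2)^2}+256\,\epsilon\,(t_fK+4)\Big]\frac{m_c}M+c\,\ell^{-2}.
$$

Letting $\ell\to\infty$ and then $\epsilon\to0$ proves Eq. (24). Equations (23) and (25) follow. ∎

Equation (23) contains both trends reported in Ref. [7]. Increasing $|t_b|$ lowers $\Omega$. This raises the boson amplitude at the particle and with it the hopping, so $m_f$ decreases. It also enlarges the cloud, so $m_c$ increases. By Eq. (25), the second effect always prevails in the end, however stiff the background is.

Because Eq. (24) is uniform, we can optimize over the whole stable range of the dispersion.

**Corollary.** *Fix $t_f\ge0$ and let $\omega_0\to\infty$. Then*

$$
\inf_{-\omega_0/2<t_b<0}m^*\to M(\Omega_{\rm opt}),\qquad\Omega_{\rm opt}^2=\sqrt6\,(t_f\Omega_{\rm opt}+4), \tag{32}
$$

*where $\Omega_{\rm opt}$ is the positive root. Every asymptotically optimal choice of $t_b$ has $\Omega\to\Omega_{\rm opt}$. For $t_f=0$ and either sign of $t_b$,*

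$$
\Omega_{\rm opt}=96^{1/4}\approx3.13,\qquad\inf_{0<|t_b|<\omega_0/2}\frac{m^*}{m_0}\to\frac{96^{1/4}}3\approx1.043 . \tag{33}
$$

*Proof.* The derivative $M'(\Omega)=2/(t_f\Omega+4)^2-12/\Omega^4$ changes sign only at $\Omega_{\rm opt}$. Beyond this point $M$ increases to $1/(2t_f)$, or to infinity if $t_f=0$. The increasing function $m_f$ has the same limit, so we can choose $K>\Omega_{\rm opt}$ with $m_f(K)>M(\Omega_{\rm opt})$.

For $\Omega>K$, Eq. (14) gives $m^*\ge m_f(K)$. For $\Omega\le K$ we have $\ell\ge\omega_0/K$, and Eq. (24) gives $m^*\ge[1-o(1)]M(\Omega)$ uniformly. Finally, Eq. (23) shows that the value $M(\Omega_{\rm opt})$ is attained in the limit. ∎

At $t_f=t_b=0$ the mass enhancement is of order $\omega_0^5$ [2,3]. Tuning the boson hopping to $|t_b|\simeq\omega_0/2-\sqrt6/\omega_0$ reduces it to about four percent above unity. No choice of $t_b$ does better asymptotically.

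### B. Spectral properties

Let $A(k,\omega)=\langle{\rm vac}|\delta(\omega-H(k))|{\rm vac}\rangle$ be the single-particle spectral function, with energies measured from the empty lattice. The transformations leading to Eq. (4) leave the boson vacuum unchanged.

**Theorem 3.** *In the wide-band limit, for either sign of $t_b$ and every fixed $\gamma>0$,*

$$
\int_{|\omega+2t_f\cos k|>\gamma}A(k,\omega)\,d\omega=O(\omega_0^{-1/2}). \tag{34}
$$

*Proof.* Consider the one-boson state $\eta=(1+H_b)^{-1}C_kb_0^\dagger|{\rm vac}\rangle$. It satisfies

$$
\|\eta\|^2\le\int\frac{dq}{2\pi}\,\frac4{(1+\omega_q)^2}=O(t^{-1/2}).
$$

Put $\tilde H=H(k)+2t_f\cos k$. Then $\tilde H|{\rm vac}\rangle=-(1+H_b)\eta$, so

$$
\tilde H\,(|{\rm vac}\rangle+\eta)=(\tilde H-H_b-1)\,\eta .
$$

On one-boson states, $\tilde H-H_b$ is bounded independently of $t$. The projection of $|{\rm vac}\rangle$ onto $|\tilde H|>\gamma$ therefore has norm at most $(1+c/\gamma)\|\eta\|$. ∎

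The spectral weight thus collapses onto the bare band, even when the true band bottom lies a finite distance below it. By Eqs. (20) and (21), the quasiparticle weight $Z(0)$ tends to zero for $t_b<0$, and also for $t_b>0$ when $\Omega<\Omega_c$. In the sign-free case the Drude weight nevertheless tends to the nonzero value $1/(2M)$.

This is the limiting form of the observation in Ref. [7] that $Z(0)$ responds more strongly to the boson dispersion than $m^*$ does. At $t_f=0$, inverse photoemission would show a flat line, although the ground state can have nearly the mass $m_0$.

## IV. Conclusions

The dispersive Edwards model is solvable in the one-particle sector when the boson band is wide and its gap is small. The particle then moves with a classical cloud of many light bosons, and its lowest band is given by Eqs. (15) and (16). For $t_b>0$ and $t_f>0$, the cloud appears at a sharp threshold, $\Omega=4/t_f$.

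In the sign-free case, the effective mass is the sum of a hopping contribution and the mass of the cloud. The decrease and the increase of the mass, found numerically at different boson energies [7], therefore both occur at a single large $\omega_0$ as $|t_b|$ grows. Equation (32) gives the minimum between them.

Three questions remain open.

1. For $t_b>0$ and $t_f>0$ we have obtained the curvature of the limiting band, but have not shown that $E''(0)$ converges to it.
2. At fixed $\omega_0$, Eq. (25) is only a lower bound. A matching upper bound would require excluding pinning of the heavy cloud by the lattice.
3. We have not determined how fast the mass converges, and we do not claim a sharp transition at finite $\omega_0$.

The last point can be examined numerically. At the optimum of Eq. (33), the cloud holds about $0.13\,\omega_0$ bosons, so moderately large $\omega_0$ should be accessible.
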